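# An elementary proof of the classification of cusps of Hilbert modular varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** McReynolds proved that a virtual $(n,n-1)$-torus bundle is a cusp cross-section of a Hilbert modular variety over $k$ exactly when its fundamental group is $k$-arithmetic. We give a short, self-contained proof. The required modular group is the product of the prescribed cusp group and one principal congruence subgroup. Its level is found by counting ideals and using complex conjugation. We quote no separability theorem, congruence subgroup theorem, density theorem or rigidity theorem.

## 1. The theorem

Let $k\subset\mathbb R$ be a totally real field of degree $n$, with embeddings $\sigma_1,\dots,\sigma_n$. Write $\mathcal O$ for its ring of integers, $E$ for its units, and $U$ for its totally positive units. The notations $E^d$ and $U^d$ mean the subgroups of $d$-th powers.

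The group $G=\mathrm{PGL}_2^+(k)$ of Möbius maps over $k$ with totally positive determinant acts on $(\mathbf H^2)^n$. The stabilizer of $\infty$ is
$$G_\infty=\{z\mapsto uz+b\}=k\rtimes k_+^\times .$$
We call $u$ the *multiplier*. Put $B=\mathcal O\rtimes U$. A group is *$k$-arithmetic* if it embeds in $G_\infty$ with image commensurable with $B$.

A *Hilbert modular group* is a subgroup $\Lambda<G$ commensurable with $\mathrm{PSL}_2(\mathcal O)$. Conjugation in $G$ preserves this class and moves any cusp to $\infty$. The *cross-section* of that cusp of the Hilbert modular variety $\Lambda\backslash(\mathbf H^2)^n$ is
$$\Lambda_\infty\backslash\{z:\textstyle\prod_i\operatorname{Im}z_i=c\},\qquad \Lambda_\infty=\Lambda\cap G_\infty,\quad c\text{ large}.$$

A *virtual $(n,n-1)$-torus bundle* is a manifold finitely covered by a $T^n$-bundle over $T^{n-1}$. As in McReynolds's proof, it is understood to be *infrasolv*. This means that it is a compact quotient $\Pi\backslash R$, where $R$ is a connected, simply connected solvable Lie group, $\Pi<R\rtimes\operatorname{Aut}R$ is discrete and acts freely, and $[\Pi:\Pi\cap R]<\infty$.

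**Theorem 1.** *Let $N$ be a virtual $(n,n-1)$-torus bundle.*

*(a) $N$ is diffeomorphic to a cusp cross-section of a Hilbert modular variety over $k$ if and only if $\pi_1(N)$ is $k$-arithmetic.*

*(b) The modular group can be chosen inside $\mathrm{SL}_2(k)/\{\pm1\}$ if and only if the arithmetic embedding of $\pi_1(N)$ can be chosen so that all multipliers are squares in $k$.*

Part (a) is [M07, Theorem 1.1], with two conventions made explicit. That paper applies infrasolv rigidity to $N$, so it takes $N$ to be infrasolv. It also calls the ambient group $\mathrm{PSL}(2;k)$ while allowing all of $k\rtimes k_+^\times$ at the cusp, which requires $\mathrm{PGL}_2^+(k)$. Section 5 shows that (a) is false if either convention is dropped. Part (b) gives the exact answer for determinant one.

### Previous work

The only proof I know is McReynolds's [M07], which also appears in his thesis. It answers a question of Hirzebruch [H, p. 203]. Its main input is the Borel subgroup separability theorem [M04, Theorem 3.1], which is deduced from three results:

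- Bergeron's separability theorem for intersections with algebraic subgroups;
- Mal'cev's subgroup separability theorem for polycyclic groups;
- Chahal's congruence subgroup theorem for solvable groups [Cha].

Chahal's theorem rests on Chevalley's theorem on units [Che]. The usual proof of the latter reduces to prime-power exponents, treats $2$ separately, and descends a cyclotomic tower. It obtains non-split primes from class field theory or a density theorem. (See [GGR] for recent work on the descent.) Finally, [M07] invokes smooth rigidity of infrasolv manifolds [Mo, Ba].

### What is new

The contribution is the simpler proof, together with part (b) and the examples in Section 5.

- Separability is replaced by one computation with $2\times2$ matrices (Section 3).
- The one fact about units that this computation needs is proved directly, for all exponents at once (Section 2).
- Rigidity is replaced by linear algebra (Section 4).

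The prerequisites are first courses in algebraic number theory (Minkowski's and Dirichlet's theorems, decomposition of primes) and in Lie groups.

Several ideas are classical. Lemma 3 is a case of Chevalley's theorem and follows his plan of adjoining roots of unity and descending. Our descent is the familiar argument about real radicals in abelian extensions. The proof of Lemma 2 is an elementary form of the standard comparison of Dedekind zeta functions. Multiplying by a congruence kernel is the standard device underlying separability arguments such as [M04].

## 2. A lemma on units

**Lemma 2.** *If every prime of a number field $K$ splits completely in a finite extension $L$, then $L=K$.*

*Proof.* For a number field $F$, let $I_F(X)$ count the nonzero ideals of $\mathcal O_F$ of norm at most $X$. We first recall why
$$I_F(X)\asymp X\qquad(X\ge1).\tag{1}$$
Put $r=[F:\mathbb Q]$ and $\|x\|=\max_\sigma|\sigma x|$. The lattice $\mathcal O_F$ has $\asymp T^r$ points with $\|x\|<T$, for integers $T\ge1$.

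For these points, the ideals $(3T+x)$ have norm at most $(4T)^r$, and they are distinct. Indeed, if $(3T+x)=(3T+y)$, then $(x-y)/(3T+y)$ is an algebraic integer with all conjugates of modulus less than $1$, so it is $0$. This gives the lower bound.

By Minkowski's theorem, each nonzero ideal $\mathfrak a$ contains some $x\neq0$ with $\|x\|\ll(N\mathfrak a)^{1/r}$. Then $(x)=\mathfrak a\mathfrak c$ with $N\mathfrak c$ bounded. For $N\mathfrak a\le X$ there are $O(X)$ possible pairs $(x,\mathfrak c)$, and the pair determines $\mathfrak a$. This proves (1).

Now suppose $L\ne K$. Above each prime $\mathfrak p$ of $K$ choose distinct primes $\mathfrak p',\mathfrak p''$ of $L$. Both have norm $N\mathfrak p$. Extending multiplicatively gives an injection $(\mathfrak a,\mathfrak b)\mapsto\mathfrak a'\mathfrak b''$ from pairs of ideals of $K$ to ideals of $L$. Therefore
$$I_L(X)\ \ge\sum_{N\mathfrak b\le X}I_K\Big(\frac X{N\mathfrak b}\Big)\ \gg\ X\sum_{N\mathfrak b\le X}\frac1{N\mathfrak b}\ \ge\ X\int_1^X\frac{I_K(t)}{t^2}\,dt\ \gg\ X\log X,$$
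contradicting (1). ∎

**Lemma 3.** *For every integer $d\ge1$ there is an integer $m\ge1$ such that every $a\in E$ with $a\equiv1\pmod m$ satisfies $a^2\in U^d$.*

*Proof.* Put $q=2d$. We claim that if $a\in E$ is a $q$-th power modulo every positive integer, then $a^2\in U^d$.

Let $K=k(e^{2\pi i/q})$, and choose $\theta\in\mathbb C$ with $\theta^q=a$. For every prime $\mathfrak p$ of $K$, compactness of the integers of the completion $K_{\mathfrak p}$ gives a $q$-th root of $a$ in $K_{\mathfrak p}$. Thus $x^q-a$ splits into linear factors over $K_{\mathfrak p}$, and $\mathfrak p$ splits completely in $K(\theta)$. By Lemma 2, $\theta\in K$.

The group $\operatorname{Gal}(K/k)$ is abelian and contains complex conjugation. Each of its elements $\tau$ multiplies $\theta$ by a root of unity, so
$$\tau(\theta\bar\theta)=\tau\theta\cdot\overline{\tau\theta}=\theta\bar\theta .$$
Hence $w=\theta\bar\theta$ lies in $k$. Since $w^q=a^2$, it is a unit, and $a^2=(w^2)^d\in U^d$. This proves the claim.

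The group $E/E^q$ is finite. The conditions "$a^2\in U^d$" and "$a$ is a $q$-th power modulo a given integer" depend only on the class of $a$ in this group. For each class with $a^2\notin U^d$, the claim provides a modulus for which its members are not $q$-th powers. Let $m$ be the product of these moduli. A unit congruent to $1=1^q$ modulo $m$ lies in none of these classes. ∎

## 3. Proof of the theorem

Let $P(m)$ be the image in $G$ of $\ker\big(\mathrm{SL}_2(\mathcal O)\to\mathrm{SL}_2(\mathcal O/m\mathcal O)\big)$. The matrix
$$\begin{pmatrix}a&b\\0&a^{-1}\end{pmatrix}\quad\text{acts as}\quad z\mapsto a^2z+ab.\tag{2}$$
So $\mathrm{PSL}_2(\mathcal O)_\infty=\mathcal O\rtimes E^2$, which has finite index in $B$. Also, an element of $G_\infty$ lies in $\mathrm{SL}_2(k)/\{\pm1\}$ exactly when its multiplier is a square.

**Proposition 4.** *Let $\Gamma<G_\infty$ be commensurable with $B$. After conjugation by a dilation $z\mapsto tz$, it is a finite-index subgroup of $B$. For a suitable $m$, the product $\Lambda=\Gamma\,P(m)$ is then a Hilbert modular group with $\Lambda_\infty=\Gamma$.*

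*Proof.* Each multiplier of $\Gamma$ is totally positive and has a power in $U$, so it lies in $U$. Since $\Gamma$ is a finite union of cosets $(\Gamma\cap B)\gamma_j$, its translation parts have a common denominator $t\in\mathbb N$. Conjugation by $z\mapsto tz$ changes $uz+b$ into $uz+tb$, so it carries $\Gamma$ into $B$. The image has finite index, because it contains a finite-index subgroup of $t\mathcal O\rtimes U$.

Now put $d=[B:\Gamma]!$. Every $d$-th power in $B$ lies in $\Gamma$, so $d\mathcal O\rtimes U^d\subset\Gamma$. Take $m$ as in Lemma 3, and enlarge it to a multiple divisible by $d$. If an integral matrix (2) is congruent to the identity modulo $m$, then $a^2\in U^d$ and $ab\in d\mathcal O$. Thus
$$P(m)_\infty\subset\Gamma .$$

Elements of $B$ are represented by matrices in $\mathrm{GL}_2(\mathcal O)$, so they normalize $P(m)$. Hence $\Lambda=\Gamma P(m)$ is a group. It is a Hilbert modular group because $[\Lambda:P(m)]=[\Gamma:P(m)_\infty]$ is finite. Since $\Gamma$ fixes $\infty$, we have $\Lambda_\infty=\Gamma\,P(m)_\infty=\Gamma$. ∎

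Conjugating back, every group commensurable with $B$ in $G_\infty$ is itself a full cusp stabilizer. This already answers Hirzebruch's question.

To pass from groups to manifolds, put
$$A=\{y\in\mathbb R_{>0}^n:\textstyle\prod_i y_i=1\},\qquad S=\mathbb R^n\rtimes A .$$
Via the $\sigma_i$, the group $\mathcal O$ is a lattice in $\mathbb R^n$, and $U$ is a lattice in $A$ by Dirichlet's theorem. So $B$ is discrete and cocompact in $S$. The group $S$ acts simply transitively on each hypersurface $\prod_i\operatorname{Im}z_i=c$. A cusp whose stabilizer $\Gamma$ has finite index in $B$ therefore has cross-section $\Gamma\backslash S$, with fundamental group $\Gamma$.

**Proposition 5.** *If $N$ is an infrasolv $(2n-1)$-manifold and $\pi_1(N)$ is isomorphic to a finite-index subgroup $\Gamma$ of $B$, then $N$ is diffeomorphic to $\Gamma\backslash S$.*

This is a special case of the rigidity theorem quoted in [M07]. We prove it directly in Section 4.

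*Proof of Theorem 1.* Suppose $N$ is a cusp cross-section for $\Lambda$, and move the cusp to $\infty$. Then $\Lambda_\infty$ is commensurable with $\mathrm{PSL}_2(\mathcal O)_\infty$, hence with $B$. After a dilation it has finite index in $B$, so $\pi_1(N)\cong\Lambda_\infty$ is $k$-arithmetic.

Conversely, suppose $\pi_1(N)$ is $k$-arithmetic. Proposition 4 gives a Hilbert modular variety with a cusp cross-section $\Gamma\backslash S$, where $\Gamma\cong\pi_1(N)$. By Proposition 5, this is diffeomorphic to $N$. This proves (a).

For (b), note that $\mathrm{SL}_2(k)/\{\pm1\}$ is normal in $G$. If it contains $\Lambda$, then the multipliers at every cusp are squares, by (2). Conversely, if the multipliers of $\Gamma$ are squares, they remain so after the dilation, and $\Gamma P(m)\subset\mathrm{SL}_2(k)/\{\pm1\}$. ∎

## 4. Proof of Proposition 5

For $n=1$ both manifolds are circles, so let $n\ge2$. Write $N=\Gamma\backslash R$, with $\Gamma$ acting affinely as in the definition of an infrasolv manifold. Choose $d$ such that $M=d\mathcal O$ and $V=U^d$ lie in $\Gamma\cap R$, and fix $v\in V$ with $v\ne1$. By Dirichlet's theorem, $\log V$ spans the hyperplane $\sum x_i=0$ in $\mathbb R^n$. In particular, the characters $\sigma_i|_V$ are distinct.

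We use the following textbook facts. The subgroup $D=[R,R]$ is closed, connected, simply connected and nilpotent, and $R/D$ is a vector group. The exponential map of $D$ is a diffeomorphism, and commuting elements of $D$ have commuting logarithms.

**Step 1: $D=\mathbb R^n$.** The commutators of $v$ with $M$ form the finite-index subgroup $(v-1)M$ of $M$. Since $R/D$ is torsion-free, $M\subset D$. As $M$ is discrete and abelian, its logarithms span an abelian subalgebra $\mathfrak m\cong M\otimes\mathbb R=\mathbb R^n$. The group $V$ acts on $\mathfrak m$ diagonally, through the $\sigma_i$.

By Lie's theorem, the adjoint representation of $R$ is triangular over $\mathbb C$. Each $\sigma_i|_V$ is therefore the restriction of a diagonal character $\chi_i:R\to\mathbb C^\times$. The linear map $(\log|\chi_i|)_i:R/D\to\mathbb R^n$ has $\log V$ in its image, so $\dim R/D\ge n-1$. Since $\dim R=2n-1$, this forces $D=\exp\mathfrak m=\mathbb R^n$.

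**Step 2: $R=S$.** Let $C\supset V$ be the centralizer of $v$ in $R$. The map $1-v$ is invertible on $D$. Hence $C\cap D$ is trivial, and the $D$-conjugates of $v$ fill the coset $Dv$. That coset contains all $R$-conjugates of $v$, so $R=DC$. Thus $R=D\rtimes C$, with $C\cong R/D\cong\mathbb R^{n-1}$.

Since $C$ is connected and commutes with $V$, it acts on $D$ by positive diagonal matrices. In logarithmic coordinates this action is a linear map $\mathbb R^{n-1}\to\mathbb R^n$ whose image contains $\log V$. It therefore identifies $C$ with $A$. We obtain an isomorphism $R\cong S$ that is the identity on $M\rtimes V$.

**Step 3: $\Gamma$ acts by left translations.** Now $\Gamma$ acts on $S$ by affine maps $\alpha_\gamma$. We have $\alpha_\delta(x)=\delta x$ for all $\delta$ in some finite-index normal subgroup $\Gamma_1$ of $\Gamma$.

Fix $\gamma\in\Gamma$, and write
$$\gamma^{-1}\alpha_\gamma(x)=\varphi(x)s_\gamma,\qquad\varphi\in\operatorname{Aut}S,\quad s_\gamma\in S.$$
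For $\delta\in\Gamma_1$, normality gives $\alpha_\gamma(\delta x)=\gamma\delta\gamma^{-1}\alpha_\gamma(x)$, so $\varphi(\delta)=\delta$. The automorphism $\varphi$ preserves $\mathbb R^n=[S,S]$. It also preserves $A$, which is the centralizer of any nontrivial element of $\Gamma_1\cap A$. It fixes a lattice pointwise in each of these vector groups, so it is the identity.

Thus $\alpha_\gamma(x)=\gamma xs_\gamma$. The map $\gamma\mapsto s_\gamma^{-1}$ is a homomorphism from the finite group $\Gamma/\Gamma_1$ to the torsion-free group $S$, so it is trivial. Hence $N\cong\Gamma\backslash S$. ∎

This completes the proof of Theorem 1.

## 5. The two conventions are necessary

This section is not used in the proof.

**The ambient group.** Take $k=\mathbb Q(\sqrt3)$, with fundamental unit $\varepsilon=2+\sqrt3$. The torus bundle $B\backslash S$ has the $k$-arithmetic fundamental group $\mathcal O\rtimes\langle\varepsilon\rangle$. The torsion in its first homology has order $|N_{k/\mathbb Q}(\varepsilon-1)|=2$.

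By (2), a cusp group of a Hilbert modular group inside $\mathrm{SL}_2(k)/\{\pm1\}$ has the form $\mathbb Z^2\rtimes\langle\varepsilon^{2j}\rangle$ with $j\ge1$. The corresponding order is $\operatorname{Tr}(\varepsilon^{2j})-2\ge12$. So Theorem 1(a) fails if only determinant-one matrices are allowed.

**The smooth structure.** Here we adapt Milnor's signature argument [Mi]. Take $n=4$ and $N=B\backslash S$, a parallelizable $T^4$-bundle over $T^3$. Let $Q$ be the $E_8$-plumbing, a parallelizable $8$-manifold of signature $8$. Its boundary $\Sigma$ is a homotopy sphere of order $28$ under connected sum [KM].

Put $N_j=N\#j\Sigma$ for $j=0,1,2$. Each has fundamental group $B$. Each is finitely covered by a torus bundle, because a $28$-fold cover of $T^3$ gives the cover $\widetilde N\#28j\Sigma\cong\widetilde N$.

Suppose all three were cusp cross-sections. By Proposition 5 they would be diffeomorphic. Then two of them, $N_i$ and $N_j$ with $i<j$, would be diffeomorphic preserving orientation. Let $Y$ be the boundary connected sum of $N_i\times[0,1]$ with $j-i$ copies of $Q$, all attached at one end. Gluing the two ends of $Y$ gives a closed oriented manifold $W$, of signature $8(j-i)$ by additivity.

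The class $p_1(W)$ vanishes on the interior of $Y$ and on a bicollar of $N_i$. These two open sets cover $W$, so $p_1^2=0$. The signature formula
$$45\operatorname{sign}W=(7p_2-p_1^2)[W]$$
now gives $7\mid360(j-i)$, which is false. So Theorem 1(a) fails if arbitrary smooth structures on $N$ are allowed.

## References

[Ba] O. Baues, *Infra-solvmanifolds and rigidity of subgroups in solvable linear algebraic groups*, Topology 43 (2004), 903–924.

[Cha] J. S. Chahal, *Solution of the congruence subgroup problem for solvable algebraic groups*, Nagoya Math. J. 79 (1980), 141–144.

[Che] C. Chevalley, *Deux théorèmes d'arithmétique*, J. Math. Soc. Japan 3 (1951), 36–44.

[GGR] J. Gillibert, F. Gillibert and G. Ranieri, *On the Chevalley–Bass number of a field*, arXiv:2604.10802 (2026).

[H] F. Hirzebruch, *Hilbert modular surfaces*, Enseign. Math. 19 (1973), 183–281.

[KM] M. Kervaire and J. Milnor, *Groups of homotopy spheres I*, Ann. of Math. 77 (1963), 504–537.

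[M04] D. B. McReynolds, *Peripheral separability and cusps of arithmetic hyperbolic orbifolds*, Algebr. Geom. Topol. 4 (2004), 721–755.

[M07] D. B. McReynolds, *Cusps of Hilbert modular varieties*, arXiv:0706.3580 (2007). See also his thesis, *Cusps of arithmetic orbifolds*, arXiv:math/0606571.

[Mi] J. Milnor, *On manifolds homeomorphic to the 7-sphere*, Ann. of Math. 64 (1956), 399–405.

[Mo] G. D. Mostow, *Factor spaces of solvable groups*, Ann. of Math. 60 (1954), 1–27.
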